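\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ri}{\mathcal{O}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

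\title[Representation growth of nilpotent groups]{The degree of representation growth of nilpotent groups: a structural estimate and the free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the abscissa of convergence of the twist representation zeta function of a finitely generated nilpotent group to the abelianisations of subalgebras of its Lie algebra. For every such group, one ratio of dimensions determines the abscissa up to a factor of two and a bounded summand. If the Lie algebra has an abelian ideal of codimension $\sigma$, the same ratio determines it up to an additive error of $2\sigma$. We then compute the abscissa of the free nilpotent group of class $c\geq3$ on $d$ generators exactly, for all but finitely many pairs $(c,d)$. For fixed $d$ it equals $d^c\exp(-(1+o(1))\sqrt{2c\log c\log d})$. As applications, we bound the domains of convergence of bivariate representation zeta functions, and show that the unitriangular groups have representation growth of bounded degree.
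\end{abstract}
\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
Let $G$ be a finitely generated torsion-free nilpotent group. Two of its irreducible complex representations are \emph{twist-equivalent} if they differ by a one-dimensional tensor factor. The number $\widetilde r_n(G)$ of equivalence classes in dimension $n$ is finite~\cite{LM}.

\begin{dfn}
The \emph{twist representation zeta function} of $G$ is
\[\zeta_G(s)=\sum_{n\geq1}\widetilde r_n(G)n^{-s}.\]
Its abscissa of convergence is the \emph{degree of representation growth} of $G$.
\end{dfn}

Throughout, $K$ is a number field with ring of integers $\ri$, and $\G$ is the unipotent group scheme attached to a non-abelian nilpotent $\ri$-Lie lattice $\Lambda$, as in~\cite{SV,Li}. Dung and Voll~\cite{DV} proved that the degree of representation growth of $\G(\ri)$ is a rational number $a(\G)$, invariant under base extension and under commensurability. Every non-abelian $G$ as above is commensurable with some $\G(\Z)$.

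The local factors of these zeta functions are rational, and almost all of them satisfy functional equations~\cite{Vo,SV,HMR}. Lins~\cite{Li} proved analogous statements for bivariate zeta functions. These theorems do not say how large $a(\G)$ is. Its value has been found from explicit formulae: by Stasinski and Voll~\cite{SV} for three families of class~$2$, including the free ones, by Ezzat~\cite{Ez} for certain groups of maximal class, and by Rossmann~\cite{Ro} for groups of small dimension. For free nilpotent groups of class at least $3$ we know only of isolated values. O'Brien and Voll~\cite{OV} studied characters of the finite analogues of these groups.

We estimate $a(\G)$ without computing the zeta function. Put $\fL=\Lambda\otimes\overline K$, and denote derived subalgebras by a prime.

\begin{dfn}
For a subalgebra $\h$ of $\fL$, let $b(\h)=\dim(\fL'/\h')$. Set
\[\beta(\G)=\max_{\h\subsetneq\fL}\frac{b(\h)}{\codim\h}.\]
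\end{dfn}

\begin{thm}\label{thmA}
For every $\G$,
\[\beta(\G)-2<a(\G)\leq2\beta(\G)+1.\]
If $\Lambda\otimes K$ has an abelian ideal of codimension $\sigma$, then also
\[a(\G)\leq\beta(\G)+2\sigma-1.\]
\end{thm}

Let $\bF_{c,d}$ be the group scheme of the free nilpotent Lie lattice $\f=L_1\oplus\dots\oplus L_c$ of class $c$ on $d\geq2$ generators. Thus $\bF_{c,d}(\Z)$ is commensurable with the free nilpotent group. Write $w_n$ for the rank of $L_n$, which is given by Witt's formula.

Let $\m=(m_1\geq\dots\geq m_c\geq0)$ be a nonzero sequence of integers. Consider the bases of $\f'\otimes\mathbb Q$ consisting of brackets $[u_i,v_i]$ of homogeneous elements, and set
\[e(\m)=\sum_nm_nw_n,\qquad \ell(\m)=\min_{\text{such bases}}\ \sum_i(m_{\deg u_i}+m_{\deg v_i}).\]
The following is our main result.

\begin{thm}\label{thmB}
For all but finitely many pairs $(c,d)$ with $c\geq3$ and $d\geq2$,
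\begin{equation}\label{formula}
a(\bF_{c,d})=\max_{\m}\frac{\ell(\m)+dm_1+1}{e(\m)}-2.
\end{equation}
For each $c\geq3$ and all sufficiently large $d$, this value is
\begin{equation}\label{closed}
a(\bF_{c,d})=\binom{d+c-1}{c-1}-\frac1d\binom{d+c}{c}+\frac{d-3}{2}+\frac2d,
\end{equation}
and $\sum_{n\leq N}\widetilde r_n(\bF_{c,d}(\ri))\sim CN^{a(\bF_{c,d})}$ for some $C>0$.
\end{thm}

The function $\ell$ is a minimum of finitely many integral linear forms. Hence the maximum in~\eqref{formula} exists, and is attained in the Hilbert basis of one of the cones on which $\ell$ is linear. Remark~\ref{separated} gives a closed form for large $c$ under a numerical condition.

For fixed $c$, the value~\eqref{closed} grows like $(c-1)d^{c-1}/c!$. A different law holds for fixed $d$.

\begin{cor}\label{corC}
For fixed $d\geq2$ and $c\to\infty$,
\[a(\bF_{c,d})=d^c\exp\bigl(-(1+o(1))\sqrt{2c\log c\log d}\bigr).\]
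\end{cor}

\begin{exm}
In class $2$ we have $\beta(\bF_{2,d})=d-1$, and $a(\bF_{2,d})=2d-2$ by~\cite{SV}. In class $3$ and for large $d$, Theorem~\ref{thmB} gives
\[a(\bF_{3,d})=\frac{d^3+3d^2-7d+3}{3d}.\]
Here the ratio $a/\beta$ tends to $1$. Thus neither of the factors $1$ and $2$ in Theorem~\ref{thmA} can be improved.
\end{exm}

\begin{rmk}
We do not determine the exceptional pairs in Theorem~\ref{thmB}. Some exist: for $(c,d)=(3,2)$ the right-hand side of~\eqref{formula} is $3/2$, while Rossmann's formula~\cite{Ro} gives $a=3$. For all pairs, Theorem~\ref{thmA} and Lemma~\ref{greedy} determine $a(\bF_{c,d})$ to within $2d^{c/2}$.
\end{rmk}

Our starting point is the orbit method in the form given in~\cite{Vo,SV}. In Section~\ref{lifting} we lift characters one level at a time, following the method of shadows of Avni, Klopsch, Onn and Voll~\cite{AKOV}. Section~\ref{free} uses the Schreier formula for free Lie algebras; see~\cite{Pe}. The estimates behind Corollary~\ref{corC} are of the kind used for smooth polynomials in index calculus~\cite{Od}. Abelianisation growth and representation growth are compared in a different setting in~\cite{Je}.

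\subsection{Application 1: bivariate and class number zeta functions}
The bivariate representation zeta function of~\cite{Li} is
\[\mathcal Z^{\mathrm{irr}}_{\G(\ri)}(s_1,s_2)=\sum_{(0)\neq I\unlhd\ri}\ \sum_{\chi\in\mathrm{Irr}(\G(\ri/I))}\chi(1)^{-s_1}|\ri:I|^{-s_2}.\]
At $s_1=0$ it is the class number zeta function. Define
\[\Phi(s)=\max_{\h\subseteq\fL}\bigl(\dim\h/\h'-s\codim\h\bigr).\]

\begin{pps}\label{bivariate}
Omit a suitable finite set of Euler factors from $\mathcal Z^{\mathrm{irr}}_{\G(\ri)}$. For real $s_1\geq-2$ and $s_2$, the remaining product converges if $s_2>1+\Phi(s_1/2)$ and diverges if $s_2\leq1+\Phi(s_1+1)$.
\end{pps}

In particular, the corresponding abscissa of the class number zeta function lies between $1+\Phi(1)$ and $1+\Phi(0)$.

\subsection{Application 2: unitriangular groups}
Aizenbud and Avni~\cite{AA} showed that the degree of representation growth of $\mathrm{SL}_n(\Z_p)$ is bounded independently of $n$. Theorem~\ref{thmA} gives an analogue for the upper unitriangular group schemes $\mathbf U_n$.

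\begin{cor}
We have $a(\mathbf U_n)\leq9$ for all $n\geq3$.
\end{cor}
\begin{proof}
The subalgebras $\h$ of codimension $e$ with $b(\h)\geq b$ form a projective variety, on which the upper triangular matrices act. If it is non-empty, it has a fixed point by Borel's theorem. So we may assume that $\h$ is spanned by matrix units.

Suppose that $E_{ij}\notin\h'$ with $j\geq i+2$, and let $k=\lfloor(i+j)/2\rfloor$. Then $E_{ik}\notin\h$ or $E_{kj}\notin\h$. A given matrix unit occurs at most twice in each of these two roles. Hence $b\leq4e$ and $\beta(\mathbf U_n)\leq4$.
\end{proof}

\section{General properties}

\subsection{Euler products}
The function $\zeta_{\G(\ri)}$ is the product of local factors $\zeta_\p$ over the nonzero primes $\p$ of $\ri$. We use two facts from~\cite{DV}.
\begin{itemize}
\item Each local factor has abscissa less than $a(\G)$. We may therefore discard finitely many primes.
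\item The product continues meromorphically beyond $a(\G)$. If its pole there has order $k$, then $\sum_{n\leq N}\widetilde r_n\sim CN^{a(\G)}(\log N)^{k-1}$.
\end{itemize}

Let $\lri=\ri_\p$, with uniformiser $\pi$ and residue field $\F_q$, and put $\g=\Lambda\otimes\lri$. A bar denotes the image modulo $\pi$. Implied constants are independent of $\p$.

Let $b_i$ be the largest value of $b(\h)$ on subalgebras of $\fL$ of codimension $i$. Discarding finitely many primes, we assume that $\g/\g'$ is torsion-free, and that the numbers $b_i$ are the same for $\bar\g\otimes\overline\F_q$ as for $\fL$. The latter is possible because these numbers are described by first-order statements.

For $f\in\widehat{\g'}=\Hom_\lri(\g',K_\p/\lri)$ and a submodule $X\subseteq\g$, put
\[X^\perp=\{y\in\g\mid f([y,X])=0\},\qquad E(f)=\g^\perp.\]
If $X$ is an ideal, then $X^\perp$ is a subring. For almost all $\p$, the orbit method gives~\cite{Vo,SV}
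\begin{equation}\label{orbit}
\zeta_\p(s)=\sum_{f\in\widehat{\g'}}|\g:E(f)|^{-s/2}\,|\g:(\g')^\perp|^{-1}.
\end{equation}
With $r$ the rank of $\g/\g'$, it also gives~\cite[Section~4.1]{Li}
\begin{equation}\label{orbit2}
\mathcal Z^{\mathrm{irr}}_{\G(\lri)}(s_1,s_2)=\sum_{N\geq0}q^{N(r-s_2)}\sum_{\pi^Nf=0}|\g:E(f)|^{-1-s_1/2}.
\end{equation}

Let $P$ be a submodule of finite index in an $\lri$-lattice $X$. For $k\geq0$ set
\[P_k=\{x\in X\mid\pi^kx\in P\}.\]
We call $\bar P_k\subseteq\bar X$ the $k$th \emph{level} of $P$. The levels increase with $k$. Writing $\len$ for length, the elementary divisor theorem gives
\[\len(P_{k+1}/P_k)=\codim\bar P_k,\qquad\len(X/P)=\sum_k\codim\bar P_k.\]
For a subring $P\subseteq\g$ of finite index, define
\[e(P)=\len(\g/P),\qquad\ell(P)=\len(\g'/P'),\]
\[\mu(P)=\ell(P)-e(P)-\len\bigl(\g'/(P\cap\g')\bigr).\]

\subsection{Lower bounds}

\begin{lem}\label{lower}
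If $\ell(P)>0$ and $s\geq0$, then $\zeta_\p(s)-1\geq\frac12q^{\mu(P)-se(P)}$.
\end{lem}
\begin{proof}
There are $q^{\ell(P)}-1$ nonzero $f$ which vanish on $P'$. For each of them $P$ is isotropic for the form $f([\,,\,])$, so $|\g:E(f)|\leq q^{2e(P)}$. Also $P\cap(\g')^\perp$ is the kernel of a map from $P$ to the dual of $\g'/(P\cap\g')$. Hence
\[|\g:(\g')^\perp|\leq|\g:P|\,|\g':P\cap\g'|.\]
Now apply~\eqref{orbit}.
\end{proof}

Let $\h\subsetneq\fL$ have codimension $e$, with $b=b(\h)>0$. It is defined over a finite extension of $K$. For almost all primes which split completely there, it reduces to a subalgebra of $\bar\g$ with the same $e$ and $b$. The preimage $P\subseteq\g$ of this subalgebra has $\mu(P)\geq b-2e$. These primes have positive density, so
\[a(\G)\geq(b+1)/e-2.\]
This proves the lower bound in Theorem~\ref{thmA}.

Similarly, for any $\h$, the term $N=1$ of~\eqref{orbit2} is at least $q^{r+b-(s_1+2)e-s_2}$. As $r+b-e=\dim\h/\h'$, the divergence statement in Proposition~\ref{bivariate} follows.

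\section{Upper bounds and the proof of Theorem~\ref{thmA}}

\subsection{Lifting characters}\label{lifting}
Let $A(f)$ be the image of $E(f)$ in $\bar\g$.

\begin{lem}\label{lift}
Given $f_0\in\widehat{\g'}$ and $i\geq0$, there are $O(q^{b_i})$ elements $f$ with $\pi f=f_0$ and $\codim A(f)=i$. Each of them satisfies $|\g:E(f)|=q^i|\g:E(f_0)|$.
\end{lem}
\begin{proof}
The last statement follows from $E(f)\cap\pi\g=\pi E(f_0)$.

On $E(f_0)$, the form $f([\,,\,])$ takes values in $\pi^{-1}\lri/\lri\cong\F_q$. It vanishes if one argument lies in $\pi\g$. So it induces a $2$-cocycle $\omega_f$ on $A(f_0)$.

We claim that the radical of $\omega_f$ is $A(f)$. Clearly it contains $A(f)$. Conversely, let $y\in E(f_0)$ satisfy $f([y,E(f_0)])=0$. The form $f_0([\,,\,])$ is non-degenerate on $\g/E(f_0)$. Hence $f([y,\cdot\,])=f_0([x,\cdot\,])$ for some $x\in\g$, and then $y-\pi x\in E(f)$.

The solutions of $\pi f=f_0$ form an affine space under $(\bar\g')^*$. Translation by $\xi$ adds $\xi([\,,\,])$ to $\omega_f$. Consider the locally closed subscheme on which this form has a prescribed rank, defined by minors. At a geometric point, the radical of the form is a subalgebra $\h$ of $\bar\g\otimes\overline\F_q$, of codimension $i$. A tangent vector $\xi$ at that point must vanish on $[\h,\h]$. Thus the subscheme has dimension at most $b_i$. It is defined by boundedly many conditions of bounded degree, so it has $O(q^{b_i})$ rational points.
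\end{proof}

Write $\beta=\beta(\G)$. If $f$ has order $\pi$, then $A(f)$ is the radical of a nonzero alternating form on $\bar\g$. Since $A(f)\subseteq A(\pi f)$, it follows that $\codim A(f)\geq2$ for every $f\neq0$. Iterating Lemma~\ref{lift} in~\eqref{orbit}, we obtain a constant $C$ with
\[\zeta_\p(s)-1\leq\sum_{N\geq1}\Bigl(C\sum_{i=2}^{\dim\fL}q^{(\beta-s/2)i}\Bigr)^N.\]
For $s>2\beta+1$ and large $q$ this is $O(q^{2\beta-s})$. Hence $a(\G)\leq2\beta+1$.

In the same way, the $N$th term of~\eqref{orbit2} is at most $(C'q^{\Phi(s_1/2)-s_2})^N$. This completes the proof of Proposition~\ref{bivariate}.

\subsection{Abelian ideals}
Let $\fa\subseteq\g$ be the isolated ideal determined by an abelian ideal of codimension $\sigma$ in $\Lambda\otimes K$. The submodules of finite index in $\lri^\sigma$ are enumerated by
\[Z(s)=\prod_{i=0}^{\sigma-1}(1-q^{i-s})^{-1}.\]
Let $\mathcal P$ be the set of submodules $P\supseteq\fa$ of finite index in $\g$ such that every $P_k$ is a subring.

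\begin{pps}\label{reduction}
For $s>2\sigma-2$,
\[\zeta_\p(s)\leq Z(s-\sigma+1)\sum_{P\in\mathcal P}q^{\ell(P)-se(P)}.\]
If $\fa\subseteq\g'$, the same holds with $\mu(P)$ in place of $\ell(P)$.
\end{pps}
\begin{proof}
Attach to $f$ the subring $P=\fa^\perp$. Then $P_k$ is the subring attached to $\pi^kf$, so $P\in\mathcal P$. The form $f([\,,\,])$ induces an alternating form $\omega$ on $P/\fa$. Let $H$ be a maximal isotropic submodule for $\omega$. As $\fa$ is isotropic,
\[|\g:E(f)|^{1/2}=|\g:P|\,|P/\fa:H|.\]

Fix $P$. At most $q^{\ell(P)}$ elements $f$ give the same $\omega$. A submodule $H\subseteq P/\fa$ of colength $k$ is isotropic for exactly $q^{(\sigma-1)k}$ alternating forms. Summing over $H$ gives the first claim.

Suppose that $\fa\subseteq\g'$. By duality, $|\g:X^\perp|=|X:X\cap E(f)|$ for every submodule $X$. Since $E(f)\subseteq P$, we get
\[|\g:(\g')^\perp|\geq|\g':\g'\cap P|\,|\fa:\fa\cap E(f)|=|\g':\g'\cap P|\,|\g:P|.\]
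This gives the second claim.
\end{proof}

Now let $P\supseteq\fa$ be any subring of finite index, and let $Q_k$ be the subring generated by $P_k$. Set
\[M(P)=\sum_k\pi^kQ_k',\qquad\Pi(P)=\sum_k\pi^k{\textstyle\bigwedge^2}(Q_k/\fa)\subseteq{\textstyle\bigwedge^2}(\g/\fa).\]

\begin{lem}\label{levels}
The $k$th level of $M(P)$ in $\g'$ contains $\bar Q_k'$. The module $M(P)/P'$ is a quotient of $\Pi(P)/\bigwedge^2(P/\fa)$. In particular,
\[\ell(P)\leq\sum_kb(\bar Q_k)+(\sigma-1)e(P).\]
\end{lem}
\begin{proof}
The first claim is immediate. By the Jacobi identity, $[Q_k,\fa]=[P_k,\fa]$, so $\pi^k[Q_k,\fa]\subseteq P'$. Choose a module complement to $\fa$ in $\g$. The bracket on this complement then maps $\Pi(P)$ onto $M(P)/P'$ and kills $\bigwedge^2(P/\fa)$. Finally, $\bigwedge^2(\g/\fa)/\bigwedge^2(P/\fa)$ has length $(\sigma-1)e(P)$.
\end{proof}

Thus $\ell(P)\leq(\beta+\sigma-1)e(P)$, and Proposition~\ref{reduction} gives
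\[\zeta_\p(s)\leq Z(s-\sigma+1)\,Z(s-\beta-\sigma+1).\]
The Euler product of the right-hand side converges for $s>\beta+2\sigma-1$. This finishes the proof of Theorem~\ref{thmA}.\qed

\section{Free nilpotent groups and the proof of Theorem~\ref{thmB}}\label{free}

Let $\G=\bF_{c,d}$ with $c\geq3$. Over any coefficient ring, write $\gamma_j=\bigoplus_{n\geq j}L_n$, and put $e_j=\sum_{n<j}w_n$. We take $\fa=\gamma_{\lfloor c/2\rfloor+1}$. Witt's formula gives
\[\frac{d^n}{2n}\leq w_n\leq\frac{d^n}n,\qquad e_j\leq d^{j-1},\qquad\sigma\leq d^{c/2},\qquad\prod_{n\geq1}(1-t^n)^{-w_n}=\frac1{1-dt}.\]

Consider the ideals $P_\m=\bigoplus_n\pi^{m_n}L_n$ of $\g$. The index of $P_\m'$ in $\g'$ is computed by the maximal minors of a matrix of brackets of basis elements. Hence, outside a finite set of primes which does not depend on $\m$,
\[\ell(P_\m)=\ell(\m),\qquad\mu(P_\m)=\ell(\m)-2e(\m)+dm_1.\]
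We also assume that all $\gamma_j'$ are isolated in $\g$. Let $a_0$ be the right-hand side of~\eqref{formula}, so that $a_0=\max_\m(\mu(P_\m)+1)/e(\m)$. Lemma~\ref{lower} gives, for all $(c,d)$,
\begin{equation}\label{lowerfree}
a(\G)\geq a_0.
\end{equation}

\subsection{Subalgebras}
In this subsection we work over an arbitrary field. We use two classical facts on free Lie algebras; see~\cite{Re}.
\begin{itemize}
\item A graded subalgebra is free on homogeneous generators (Shirshov--Witt).
\item If $x$ is one of the free generators, then the ideal generated by the others is free on the elements $(\ad x)^iy$, where $i\geq0$ and $y\neq x$ is a generator (Lazard elimination).
\end{itemize}

The \emph{cotype} of a graded subalgebra of the free Lie algebra on $d$ generators is the multiset $A$ of degrees of a homogeneous basis of the quotient space. Let $g^A_n$ be the number of its free generators of degree $n$. The Poincar\'e--Birkhoff--Witt theorem gives the Schreier formula
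\begin{equation}\label{schreier}
g^A(t):=\sum_ng^A_nt^n=1-(1-dt)S^A(t),\qquad S^A(t):=\prod_{a\in A}(1-t^a)^{-1}.
\end{equation}
A subscript $\leq n$ denotes a partial sum of coefficients. Put
\[G^A(t)=\frac{dt-1}{1-t}S^A(t)=\sum_{n\geq0}(g^A_{\leq n}-1)t^n.\]
A graded subalgebra $\h\subseteq\f$ of cotype $A$ has $\dim\h/\h'=g^A_{\leq c}$. Therefore
\[b(\h)=b(A):=|A|-d+1+G_c^A.\]
If $A$ and $A\cup a$ are both cotypes, with $a\leq c$, then
\begin{equation}\label{step}
g^{A\cup a}(t)=\frac{g^A(t)-t^a}{1-t^a},\qquad b(A\cup a)-b(A)=g^{A\cup a}_{\leq c-a}.
\end{equation}

Let $A_e$ consist of the $e$ smallest degrees in a homogeneous basis of $\f$. It is the cotype of an ideal, which for $e=e_j$ is $\gamma_j$. Write $B(e)=b(A_e)$, and abbreviate the superscript $A_e$ to $(e)$. By~\eqref{step}, $B$ is non-decreasing.

Iterating~\eqref{step} also yields the following coefficientwise bounds. If $1\leq e'\leq e\leq e_j$ and $n\geq j$, then
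\begin{equation}\label{glower}
g^{(e)}(t)\geq g_n^{(e')}\,t^n\,\frac{S^{(e)}(t)}{S^{(e')}(t)},\qquad g^{(e)}(t)\geq t^jS^{(e)}(t).
\end{equation}
Indeed, the steps from $e'$ to $e$ remove only generators of degree less than $j$. For the second bound, start from $g^{(1)}(t)=(d-1)t/(1-t)$.

\begin{lem}\label{greedy}
Every subalgebra $\h\subseteq\f$ of codimension $e$ has $b(\h)\leq B(e)$. Hence
\[\beta=\max_{e\geq1}B(e)/e.\]
Suppose moreover that $\h\supseteq\fa$, that $e=e_j$ with $j\leq c/2$, and that $\h\neq\gamma_j$. Then $b(\h)\leq B(e)-g^{(e)}_{c-a}$ for some $1\leq a<j$.
\end{lem}
\begin{proof}
Replace $\h$ by its associated graded algebra for the filtration $(\gamma_n)$. This does not decrease $b(\h)$, and the result is $\gamma_j$ only if $\h=\gamma_j$.

Suppose that the cotype $A$ is not $A_e$. Let $a$ be the least degree in which $\h$ is nonzero, and let $a'=\max A$, so that $a<a'$. We obtain subalgebras by first replacing $\h\cap L_a$ by a hyperplane in it, and then adding a new element of degree $a'$. Their cotypes are $C=A\cup a$ and $C\setminus a'$. Since $G^A=(1-t^a)G^C$ and $G^{C\setminus a'}=(1-t^{a'})G^C$, we have
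\[b(C\setminus a')-b(A)=G^C_{c-a}-G^C_{c-a'}\geq g^C_{c-a}\geq0.\]
Repeating this exchange leads to $A_e$, which proves the first claim.

Under the additional hypotheses, the last exchange has $C=A_e\cup a'$ with $a<j$ and $a'\leq c/2<c-a$. So $g^C_{c-a}\geq g^{(e)}_{c-a}$ by~\eqref{step}.
\end{proof}

\subsection{Fixed class}\label{fixed}
Fix $c\geq3$ and let $d$ be large. For $0\leq x\leq d$,
\[B(x)=x-d+1+d\binom{x+c-1}{c-1}-\binom{x+c}{c}.\]
Thus $B(x)/x$ is a polynomial in $x$ and $d$. Its leading form is $d^{c-1}\varphi(x/d)$, where
\[\varphi(u)=\frac{u^{c-2}}{(c-1)!}-\frac{u^{c-1}}{c!}.\]
We have $\varphi'>0$ on $(0,1]$, so $(\varphi(1)-\varphi(u))/(1-u)$ has a positive minimum on $[0,1]$. It follows that there is $\eta>0$, depending only on $c$, such that for large $d$
\begin{equation}\label{chord}
B(x)\leq\frac xdB(d)-\eta d^{c-2}x(d-x)\qquad(0\leq x\leq d).
\end{equation}

For $\m=(1,0,\dots,0)$ we have $P_\m'=\gamma_2'+\pi\gamma_3+\pi^2\gamma_2$, so $\ell(\m)=B(d)+\binom d2$. Hence
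\[a_0\geq a_1:=\frac1d\Bigl(B(d)+\binom d2-d+1\Bigr).\]
The number $a_1$ is the right-hand side of~\eqref{closed}. It has order of magnitude $d^{c-1}$, whereas $\sigma\leq d^{c-2}$.

Let $P\in\mathcal P$. Let $R\subseteq L_1$ be its projection, and let $x_k$ be the codimension of the $k$th level of $R$. Put $y=\len(\gamma_2/(P\cap\gamma_2))$. We claim that
\begin{equation}\label{mufixed}
\mu(P)\leq\sum_k\Bigl(B(x_k)+\binom{x_k}2-x_k\Bigr)+2d^{c-2}y.
\end{equation}
Passing to $\gr P$ does not decrease $\ell(P)$ and preserves $R$ and $y$. So we may apply Lemma~\ref{levels} to a graded subring $P$.

The cotype of $\bar Q_k$ then has $x_k$ entries equal to $1$. The numbers of its other entries, summed over $k$, add up to at most $y$. Adjoin these entries in increasing order. By~\eqref{step}, each one raises $b$ by at most $w_1+\dots+w_{c-2}\leq d^{c-2}$. Therefore
\[\sum_kb(\bar Q_k)\leq\sum_kB(x_k)+d^{c-2}y.\]
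Next, $P\subseteq\widehat P:=R\oplus\gamma_2$, and all $\widehat P_k$ are ideals. Computing with elementary divisors, we find
\[\len\Bigl(\Pi(\widehat P)/{\textstyle\bigwedge^2}(\widehat P/\fa)\Bigr)=\sum_k\binom{x_k}2,\qquad\len\Bigl({\textstyle\bigwedge^2}(\widehat P/\fa)/{\textstyle\bigwedge^2}(P/\fa)\Bigr)=(\sigma-1)y.\]
As $\Pi(P)\subseteq\Pi(\widehat P)$, Lemma~\ref{levels} now gives~\eqref{mufixed}.

We next count the subrings $P$. Since $\pi R_{k+1}\subseteq R_k\subseteq R_{k+1}$, the number of $R$ with given $(x_k)$ is at most
\[\prod_k\binom d{x_k}_q\leq\prod_kq^{3x_k(d-x_k)}.\]
Given $R$ and $P\cap\gamma_2$, there are at most $q^{dy}$ choices for $P$. Put
\[\phi(x)=B(x)+\binom x2-x+3x(d-x)-sx.\]
For $s>a_1$ we have $\phi(d)=-1-d(s-a_1)$. By~\eqref{chord}, $\phi(x)\leq-2$ for $0<x<d$ once $d$ is large. Proposition~\ref{reduction} therefore yields
\begin{align*}
\zeta_\p(s)&\leq Z(s-\sigma+1)\,Z(s-2d^{c-2}-d)\prod_{x=1}^d\bigl(1-q^{\phi(x)}\bigr)^{-1}\\
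&\leq\bigl(1-q^{-1-d(s-a_1)}\bigr)^{-1}\bigl(1+O(q^{-2})\bigr),
\end{align*}
uniformly for $s>a_1$. With~\eqref{lowerfree}, this gives $a(\G)=a_0=a_1$. The same estimate shows that the pole at $a_1$ is simple. This proves the second part of Theorem~\ref{thmB}.

\subsection{Large class}
It remains to prove~\eqref{formula} for all $d\geq2$ when $c$ exceeds an absolute constant. We assume this of $c$, and put $J=\lfloor c/100\rfloor$.

\begin{lem}\label{gap}
The following hold.
\begin{enumerate}
\item $\beta\geq d^{0.995c}$.
\item If $1\leq e\leq e_J$ and $B(e)\geq\beta/2$, then $g_n^{(e)}\geq d^{0.9c}$ for $c-2J\leq n\leq c$.
\item Every subalgebra $\h\supseteq\fa$ other than $\gamma_1,\dots,\gamma_J$ satisfies
\[b(\h)\leq(\beta-d^{0.85c})\codim\h.\]
\end{enumerate}
\end{lem}
\begin{proof}
The series $S^{(e)}$ counts monomials in commuting variables whose weights are the entries of $A_e$.

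(1) Take $j=\lceil\sqrt c\rceil$ and $u=\lfloor(c-j)/(j-1)\rfloor$. Use~\eqref{glower} and count monomials in $u$ variables of weight $j-1$. This gives
\[B(e_j)\geq S^{(e_j)}_{\leq c-j}\geq w_{j-1}^u/u!\geq d^{c-2j}(2ju)^{-u}.\]
Dividing by $e_j\leq d^j$, we obtain $\beta\geq d^{c-O(\sqrt c\log c)}$ with an absolute implied constant.

(2) Write $S=S^{(e)}$. By~\eqref{schreier}, $B(e)\leq e+dS_{\leq c}$, so $S_{\leq c}\geq d^{0.99c}$. A monomial of weight at most $c$ is a product of one of weight at most $c-3J$ and one of weight at most $4J$. There are at most $2d^{4J}$ of the latter. The coefficients of $S$ are non-decreasing, because one variable has weight $1$. Hence
\[S_{\leq c}\leq2d^{4J}(c+1)S_{c-3J}.\]
By~\eqref{glower}, $g_n^{(e)}\geq S_{n-J}\geq S_{c-3J}$, and the claim follows.

(3) Let $e=\codim\h$. If $B(e)\leq\beta e/2$, we are done by~(1). This covers all $e\geq e_J$, since $B(e)\leq d^c$. So assume that $e<e_J\leq d^{0.01c}$ and $B(e)>\beta/2$.

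If $e=e_j$ for some $j$, then Lemma~\ref{greedy} and~(2) give $b(\h)\leq\beta e-d^{0.9c}$. Otherwise $e_j<e<e_{j+1}$ for some $j<J$. Then $G^{(e)}=(1-t^j)G^{(e+1)}$ and $G^{(e-1)}=(1-t^j)^2G^{(e+1)}$. Applying~(2) to $e+1$, we get
\[B(e+1)-2B(e)+B(e-1)=G^{(e+1)}_{c-2j}\geq d^{0.9c}-1.\]
Thus $B(e)\leq\beta e-\frac12(d^{0.9c}-1)$. In both cases the claim follows from $e\leq d^{0.01c}$.
\end{proof}

In particular $\beta=B(e_j)/e_j$ for some $2\leq j\leq J$. Taking $P_\m=\pi\g+\gamma_j$ shows that $a_0>\beta-2$.

We now compare an arbitrary $P\in\mathcal P$ with one of the ideals $P_\m$. We allow $\m=0$.

\begin{pps}\label{compare}
For each $P\in\mathcal P$ there is $P^*=P_\m\supseteq P$ such that, with $\delta=\len(P^*/P)$,
\[\ell(P)\leq\ell(P^*)+(\beta-d^{0.8c})\delta.\]
\end{pps}
\begin{proof}
Let $m_n^\sharp$ be the least valuation of a homogeneous component of degree at most $n$ of an element of $P$. Then $P\subseteq P^\sharp:=P_{\m^\sharp}$. Call $k$ \emph{regular} if $\bar P_k=\bar P^\sharp_k=\gamma_j$ for some $j\leq J$. All large $k$ are regular. Write $M=M(P)$ and $n_k=\codim\bar P_k$, and recall that $Q_k=P_k$.

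\emph{Step 1.} We show that for irregular $k$ the level $\bar M_k$ satisfies
\begin{equation}\label{loss}
\dim(\bar\g'/\bar M_k)\leq(\beta-d^{0.85c})n_k.
\end{equation}
By Lemmas~\ref{levels} and~\ref{gap}, we may assume that $\bar P_k=\gamma_j$ with $2\leq j\leq J$ and $B(e_j)>\beta/2$. Then $\bar P_k^\sharp=\gamma_i$ with $i<j$, where $i$ is minimal subject to $m_i^\sharp\leq k$.

Choose $y\in P$ whose component of degree $i$ is $\pi^{m_i^\sharp}x$ with $\bar x\neq0$. The components of $y$ of lower degree have valuation greater than $k$. Those of higher degree commute with $L_{c-i}$. Since $L_{c-i}\subseteq\fa\subseteq P$, it follows that
\[\bar M_k\supseteq\gamma_j'+[\bar x,L_{c-i}].\]
In the free Lie algebra, $\F_q\bar x\oplus\gamma_j$ is a graded subalgebra, with $\bar x$ among its free generators. By Lazard elimination, $\ad\bar x$ is injective on $\gamma_j/\gamma_j'$. Hence $\bar M_k$ has codimension at most $B(e_j)-g^{(e_j)}_{c-i}$. Lemma~\ref{gap}(2) now gives~\eqref{loss}.

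\emph{Step 2.} Let $P^*$ be the ideal $P_\m$ whose levels are the regular levels of $P$, in their given order. Then
\[P\subseteq P^\sharp\subseteq P^*,\qquad\delta=\sum_{k\text{ irregular}}n_k.\]
Put $M^*=M(P^*)$. If $\gamma_{j(k)}$ is the $k$th level of $P^*$, then $P^*_k=\sum_{i\geq0}\pi^i\gamma_{j(k+i)}$, and so $M^*=\sum_k\pi^k\gamma_{j(k)}'$. Thus $\len(\g'/M^*)$ is the sum of $b(\bar P_k)$ over the regular $k$. By Step~1,
\begin{equation}\label{first}
\len(\g'/M)\leq\len(\g'/M^*)+(\beta-d^{0.85c})\delta.
\end{equation}

\emph{Step 3.} Let $X=M/P'$. We have $M\subseteq M^*$ and $\pi^{2\delta}(P^*)'\subseteq P'$. Hence $\pi^{2\delta}X$ is a subquotient of $M^*/(P^*)'$.

By Lemma~\ref{levels}, $X$ is a subquotient of
\[N={\textstyle\bigwedge^2}(\g/\fa)/{\textstyle\bigwedge^2}(P/\fa)\cong\bigoplus_{i<i'}\lri/\pi^{h_i+h_{i'}},\]
where $\pi^{h_1},\dots,\pi^{h_\sigma}$ are the elementary divisors of $P/\fa$ in $\g/\fa$. Therefore
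\[\len(X/\pi^{2\delta}X)\leq\len(N/\pi^{2\delta}N)\leq\sigma\sum_i\min(h_i,2\delta)=\sigma\sum_{k<2\delta}n_k\leq3\sigma e_J\delta.\]
Here we used that $n_k\leq e_J$ for regular $k$. It follows that
\[\len(M/P')\leq\len\bigl(M^*/(P^*)'\bigr)+3d^{0.51c}\delta.\]
Adding this to~\eqref{first} proves the proposition.
\end{proof}

Let $s>a_0$, so that $s>\beta-2$. Since $P\subseteq P^*$, Proposition~\ref{compare} gives
\[\mu(P)-se(P)\leq\mu(P^*)-se(P^*)-(d^{0.8c}-2)\delta.\]
Sum first over the submodules $P$ of a given $P^*$, and then over $P^*$. By Proposition~\ref{reduction} and the definition of $a_0$,
\[\zeta_\p(s)\leq Z(s-\sigma+1)\,Z(d^{0.8c}-2)\Bigl(1+\sum_{\m\neq0}q^{-1-(s-a_0)e(\m)}\Bigr).\]
The first two factors are $1+O(q^{-2})$. For fixed $s$, the last one is $1+O(q^{-1-(s-a_0)})$. So the Euler product converges, and $a(\G)=a_0$ by~\eqref{lowerfree}.

The finitely many remaining classes were treated in Section~\ref{fixed} for all large $d$. This completes the proof of Theorem~\ref{thmB}.\qed

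\begin{rmk}\label{separated}
Let $c$ be large and $\beta=B(e_j)/e_j$. Suppose that $B(e_i)/e_i\leq\beta-d^{0.85c}$ for all $2\leq i\leq J$ with $i\neq j$. Then~\eqref{loss} also holds for the levels $\gamma_i$, and we may treat them as irregular. Only the ideals $P^*=\pi^v\g+\gamma_j$ remain. For these, $(P^*)'=\gamma_j'+\pi^v\gamma_{j+1}+\pi^{2v}\gamma_2$. The maximum is then attained at $v=1$, and
\[a(\bF_{c,d})=\frac{B(e_j)+w_j+1}{e_j}-1.\]
\end{rmk}

\subsection{Proof of Corollary~\ref{corC}}
Fix $d$ and put $\lambda=\sqrt{c\log c}$. By Theorem~\ref{thmA} and Lemma~\ref{gap}, it suffices to estimate $\beta=\max_jB(e_j)/e_j$. Fix a small $\epsilon>0$.

For the upper bound, first let $\epsilon\lambda\leq j\leq\lambda/\epsilon$. Put $u=c/j$ and $y=u^{1/j}$. Then $u=o(\lambda)$, $\log u\sim\frac12\log c$ and $y\to1$. Moreover,
\[\log S^{(e_j)}(y/d)\leq\sum_{n<j}\frac{y^n}n+O(1)=O(u),\]
as one sees by splitting the sum at $j/2$. Rankin's bound now gives
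\[S^{(e_j)}_{\leq c}\leq(d/y)^cS^{(e_j)}(y/d)=d^cu^{-u}\exp(O(u)).\]
Since $B(e_j)\leq e_j+dS^{(e_j)}_{\leq c}$, we obtain
\begin{equation}\label{rankin}
\frac{B(e_j)}{e_j}\leq d^c\exp\Bigl(-\frac{\lambda^2}{2j}-j\log d+o(\lambda)\Bigr)\leq d^c\exp\bigl(-\lambda\sqrt{2\log d}+o(\lambda)\bigr).
\end{equation}
For $j>\lambda/\epsilon$, the last bound follows from $B(e_j)\leq d^c$. For $j<\epsilon\lambda$, it follows from $B(e_j)\leq B(e_{\lceil\epsilon\lambda\rceil})$.

For the lower bound, take
\[j=\lfloor\lambda/\sqrt{2\log d}\rfloor,\quad m=\lfloor(1-\epsilon)j\rfloor,\quad m'=\lfloor(1-2\epsilon)j\rfloor,\quad u=\lfloor(c-j)/m\rfloor.\]
Consider the $u$-tuples of integers $n_i$ with $|n_i-m|<\epsilon j-1$. All their entries lie in $[m',j)$. Their sum takes at most $c$ values, of which the central value $um$ is the most frequent. So at least $(\epsilon j)^u/c$ tuples have sum $um$. Consequently, the coefficient of $t^{um}$ in $S^{(e_j)}/S^{(e_{m'})}$ is at least
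\[\frac{(\epsilon j)^u}{c\,u!}\cdot\frac{d^{um}}{(2j)^u}.\]

Let $n=\min(c-um,\,2m'-1)$. Then $n\geq j$ and $c-4\epsilon j\leq n+um\leq c$. Since $m'\leq n<2m'$, the ideal $\gamma_{m'}$ has $w_n$ free generators of degree $n$. The first bound in~\eqref{glower} therefore gives
\[B(e_j)\geq d^{c-4\epsilon j}u^{-u}\exp(-o(\lambda)).\]
Divide by $e_j\leq d^j$, and use $u\log u\sim\lambda^2/(2(1-\epsilon)j)$. Letting $\epsilon\to0$, we obtain a lower bound matching~\eqref{rankin}.\qed

\end{document}
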